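# Smooth Spherical Varieties of Picard Number One without Simple Spherical Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth projective spherical varieties of Picard number one for which no simple root is a spherical root. Besides the homogeneous spaces and Pasquier's horospherical varieties there are exactly fourteen, and five of them appear to be new. We also construct two Fano manifolds outside this class.

## 1. Introduction and Preliminaries

This paper concerns the classification of smooth projective spherical varieties of Picard number one.

Let $G$ be a connected complex reductive group. A normal $G$-variety $X$ is *spherical* if a Borel subgroup $B$ has an open orbit. For $X$ smooth and projective, this means that a maximal compact subgroup acts coisotropically [HW]. In Picard number one, Pasquier [Pas, Theorem 0.1] proved that a smooth projective horospherical variety is either homogeneous or one of the rank one varieties

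$$(B_n,\omega_{n-1},\omega_n),\quad (B_3,\omega_1,\omega_3),\quad (C_n,\omega_i,\omega_{i+1}),\quad (F_4,\omega_2,\omega_3),\quad (G_2,\omega_2,\omega_1),$$

and he raised the problem of finding the other spherical ones. He also found two non-horospherical examples with two orbits. Ruzzi [Ru1, Ru2] settled the symmetric case.

We solve the problem, for every group and every rank, under the following condition.

**(H)** *No simple root of $G$ is a spherical root of $X$. Equivalently, each simple root moves at most one $B$-stable prime divisor.*

All the varieties just mentioned satisfy (H), and in Picard number one it is automatic in rank one.

**Theorem 1.1.** *Let $X$ be a smooth projective spherical $G$-variety of Picard number one satisfying* (H). *Then $X$ is not homogeneous under its automorphism group if and only if it is isomorphic to one of Pasquier's horospherical varieties or to one of the varieties of Table 1.*

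**Table 1**

| no. | group | $B$-stable prime divisors | spherical roots | dim | index |
|---|---|---|---|---|---|
| 1 | $F_4$ | $\omega_3,\ \omega_1$ | $\alpha_2+2\alpha_3+\alpha_4$ | 23 | 8 |
| 2 | $G_2\times A_1$ | $\omega_1+\omega',\ [\omega_2]$ | $\alpha_1+\alpha'$ | 8 | 6 |
| 3 | $B_3$ | $\omega_1+\omega_3,\ \omega_2$ | $\alpha_1+\alpha_3$ | 10 | 4 |
| 4 | $F_4$ | $\omega_2,\ \omega_1+\omega_4,\ \omega_3$ | $\alpha_1+\alpha_4,\ \alpha_2+\alpha_3$ | 26 | 6 |
| 5 | $G_2$ | $2\omega_1,\ [2\omega_2],\ 0$ | $2\alpha_1,\ 2\alpha_2$ | 8 | 4 |
| 6 | $G_2\times G_2$ | $\omega_1+\omega_1',\ [\omega_2+\omega_2'],\ 0$ | $\alpha_1+\alpha_1',\ \alpha_2+\alpha_2'$ | 14 | 7 |
| 7 | $A_2$ | $2\omega_1,\ 2\omega_2,\ 0$ | $2\alpha_1,\ 2\alpha_2$ | 5 | 3 |
| 8 | $A_2\times A_2$ | $\omega_1+\omega_1',\ \omega_2+\omega_2',\ 0$ | $\alpha_1+\alpha_1',\ \alpha_2+\alpha_2'$ | 8 | 5 |
| 9 | $A_5$ | $\omega_2,\ \omega_4,\ 0$ | $2\omega_2-\omega_4,\ 2\omega_4-\omega_2$ | 14 | 9 |
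| 10 | $E_6$ | $\omega_1,\ \omega_6,\ 0$ | $2\omega_1-\omega_6,\ 2\omega_6-\omega_1$ | 26 | 17 |
| 11 | $A_5$ | $\omega_1+\omega_4,\ \omega_2+\omega_5,\ \omega_3$ | $\alpha_1+\alpha_4,\ \alpha_2+\alpha_5$ | 17 | 6 |
| 12 | $E_6$ | $\omega_1+\omega_5,\ \omega_3+\omega_6,\ \omega_4$ | $\alpha_1+\alpha_5,\ \alpha_3+\alpha_6$ | 37 | 7 |
| 13 | $E_6$ | $\omega_3,\ \omega_5,\ \omega_2$ | $\alpha_1+2\alpha_3+\alpha_4,\ \alpha_4+2\alpha_5+\alpha_6$ | 35 | 11 |
| 14 | $D_4$ | $\omega_1,\ \omega_3,\ \omega_4,\ 0$ | $\alpha_i+\alpha_2+\alpha_j$, $\ i<j$ in $\{1,3,4\}$ | 14 | 10 |

We use Bourbaki's numbering. A divisor is recorded by the weight of its equation, so $0$ stands for a $G$-stable divisor. Bracketed divisors have degree two and the others have degree one. Dimension and index distinguish these varieties from one another and from the horospherical ones.

Rows 1 and 2 are Pasquier's two-orbit varieties, and rows 5–10 are Ruzzi's. Row 14 completes $\mathrm{Spin}_8/G_2$. It is presumably the codimension two linear section of the Cayley plane, and we do not claim it as new. We have not found rows 3, 4, 11, 12 and 13 in the literature. Row 3 is a two-orbit variety missing from [Pas, Theorem 0.2], as explained in Section 3.

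We do not complete the classification without (H). The next result shows that further varieties occur there.

**Theorem 1.2.** *There are non-homogeneous smooth projective spherical varieties of Picard number one and index $5$, of dimension $15$ for $\mathrm{Spin}_8$ and of dimension $13$ for $\mathrm{Spin}_7\times\mathbb C^*$. They are isomorphic to no variety of Theorem 1.1.*

We now recall what we need about spherical varieties; see [Ti, Lu, Ga]. Until Section 3, $X$ is as in Theorem 1.1, and no simple factor of $G$ acts trivially.

**Spherical roots.** Let $H$ be the ample generator of $\operatorname{Pic}X$, and let $I$ be the set of $B$-stable prime divisors. Each $i\in I$ is cut out by a section $f_i$ of $d(i)H$. We identify the weight lattice $\Lambda$ with the group of divisors $\chi=\sum\chi[i]\,i$ of degree zero. Thus $|I|=\operatorname{rank}X+1$. We denote by $\Sigma\subset\Lambda$ the set of spherical roots, normalized as for the spherical closure.

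Simple roots are called *nodes*. Two nodes are *joined* if they are not orthogonal. A node is *adjacent* to a set of nodes if it lies outside the set and is joined to one of its members. The following facts are standard.

- A node $\alpha$ either moves no divisor or moves exactly one divisor $i$. In the first case it is *uncoloured*, and $\alpha^\vee$ vanishes on $\Lambda$. In the second case $i$ is its *colour*, and $\langle\alpha^\vee,\chi\rangle=\varepsilon\chi[i]$, where $\varepsilon=2$ if $2\alpha\in\Sigma$ and $\varepsilon=1$ otherwise.
- Two nodes have the same colour exactly when they are orthogonal and their sum lies in $\Sigma$. We call them *twins*. Twins pair equally with $\Lambda$.
- If $2\alpha\in\Sigma$, then $\alpha\notin\Lambda$. If $i$ is $G$-stable, then $\sigma[i]\le0$ for all $\sigma\in\Sigma$.
- The elements of $\Sigma$ are linearly independent and pairwise non-acute. They are listed in Table I of the Appendix.

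From now on "root" means spherical root, unless stated otherwise. We say that $i$ is *positive* or *negative* in $\sigma$ according to the sign of $\sigma[i]$. A root is a *loop*, an *edge* or an *arrow* if its positive part is $2i$, $i+j$ or $i$ respectively. A *sink* is a divisor which is positive in no root. The facts above have two consequences.

**(R1)** No uncoloured node is adjacent to the support of a root $\sigma$. A coloured node outside the support is adjacent to it exactly when its colour is negative in $\sigma$.

**(R2)** The positive colour of a loop is positive in no other root.

We may enlarge the centre of $G$ by the connected group of $G$-automorphisms of $X$. Losev's uniqueness theorem [Lo] and Luna–Vust theory then show that $X$ is determined by the Dynkin diagram, the weights and degrees of the divisors, and $\Sigma\subset\mathbb Z^I$.

**Orbits and slices.** Let $\mathcal V$ be the cone of functions $\varphi:I\to\mathbb Q$ whose linear extension is $\le0$ on $\Sigma$. Modulo $d$, this is the cone of $G$-invariant valuations. A *face* is the set of divisors not containing a given $G$-orbit. A subset $J\subset I$ is a face exactly when it is the set of minima of $\varphi/d$ for some $\varphi\in\mathcal V$. The one-element faces are called *vertices* and correspond to the closed orbits. Two vertices are *linked* if together they form a face.

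Let $o$ be a vertex, $Y$ its orbit, and $y_o\in Y$ the point fixed by the opposite Borel subgroup $B^-$. Let $L$ be the Levi subgroup obtained by removing the nodes of $o$, and let $P^u$ be the unipotent radical of $LB$. By the local structure theorem and Luna's slice theorem, the complement of the divisor $o$ is
$$X_o\simeq P^u\times V,$$
where the *slice* $V$ is a multiplicity free $L$-module. In particular $d(o)=1$.

The basic highest weight polynomials on $V$ are the functions $f_j/f_o^{d(j)}$ for $j\ne o$, of weights $\chi_j=j-d(j)o$. We call these divisors $j$ the *generators* of $V$. We write $n(j)=n_o(j)$ for their polynomial degrees and put $n(o)=0$. The function $n$ is the order of vanishing along $Y$, so $n\in\mathcal V$. A generator is *linear* or *quadratic* if $n(j)$ is $1$ or $2$. The linear generators index the irreducible summands $V_j$ of $V$.

The roots of $V$ are those whose support avoids the nodes of $o$. We denote the set of remaining roots by $\Sigma'$. Up to scalars, $V$ is a product of indecomposable modules, which we call *blocks*. These were classified by Kac, Benson–Ratcliff and Leahy [Ka, BR, Le]. Table II, extracted from [Kn, §5], lists those allowed by (H). We note one more consequence.

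**(R3)** In a block of type II, no root other than the two listed meets the factor $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_9$.

Indeed, by (R1), (R2) and Table I, the only candidate is an edge ending at the long node of $\mathrm{Sp}_4$. It would pair differently with the two nodes of the linear generator.

**Lemma 1.1.**

(i) *If $\varphi\in\mathcal V$ is positive on all vertices, then it is positive on $I$.*

(ii) *If $\varphi\in\mathcal V$ and $\varphi(j)\ge\varphi(o)$ for all vertices $j$ linked to the vertex $o$, then $\varphi\ge\varphi(o)\,d$.*

(iii) *A divisor $j$ is a vertex if it is negative in no root. The same holds if it is negative only in roots in which a fixed sink $t\neq j$ is negative.*

*Proof.* For general $\varphi\in\mathcal V$, the function $\varphi/d$ has a unique minimum, which is a vertex. By continuity the minimum is always attained at a vertex. This proves (i).

Suppose that the conclusion of (ii) fails. Choose a general $\psi\in\mathcal V$ such that $\psi/d$ is minimal at $o$, and move along the segment from $\psi$ to $\varphi$. When the minimum first leaves $o$, it passes to a linked vertex $j$, and $\varphi(j)<\varphi(o)$.

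For (iii), use $d-\mathbf 1_j$, or $d-\mathbf 1_j+N\mathbf 1_t$ with $N\gg0$. Here $\mathbf 1_J$ is the indicator function of $J$. ∎

Our method comes from Biliotti and Gori [BG]. They decide whether an action on a Grassmannian is coisotropic by comparing the slice at a complex orbit with the tables of multiplicity free modules. Here the manifold is unknown, and we reconstruct it from its slices. The same tables underlie the smoothness criterion of Camus and Gagliardi [Ga], and Pasquier compared slices in the horospherical case. To avoid listing the many spherical actions on homogeneous spaces, we first show that a non-homogeneous $X$ contains a $B^-$-stable curve on which $T_X$ is not nef. We then examine the slices along that curve.

Section 2 shows that the list of Theorem 1.1 is complete. Section 3 constructs the varieties and proves Theorem 1.2. The Appendix contains Tables I and II.

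## 2. Proof of Theorem 1.1

### 2.1. The case of a nef tangent bundle

We use the algebraic form of the slice criterion of [HW, BG], due to Panyushev [Pan]: *the conormal bundle of an orbit in a smooth spherical variety is spherical.* For horospherical varieties the next statement is due to Li [Li]. Our proof follows Kawamata's method of minimal log canonical centres.

**Proposition 2.1.** *If $T_X$ is nef, then $X$ is homogeneous.*

*Proof.* Let $m=\dim X$, let $\mathbb P$ be the variety of lines in $T^*X$, and let $\zeta$ be its tautological class. Then $-K_{\mathbb P}=m\zeta$ and $H^0(\zeta)=H^0(T_X)$.

The common zero set of the sections coming from $\operatorname{Lie}B$ is the union of the projectivized conormal bundles of the finitely many $B$-orbits. It has codimension $m$ and contains the fibre $F$ over a $B$-fixed point. Hence $m$ general such sections meet properly, in an effective cycle containing $F$. Since $\zeta$ is nef, we get $\zeta^{2m-1}\ge\zeta^{m-1}\cdot F=1$, so $\zeta$ is big.

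The base point free theorem now gives an equivariant crepant birational morphism $\pi:\mathbb P\to\mathbb P'$ with $\zeta=\pi^*A$, where $A$ is an ample line bundle.

Suppose that $X$ is not homogeneous. The projectivized conormal bundle of a closed $\operatorname{Aut}^0X$-orbit has codimension $m$ and lies in the base locus of $|\zeta|$. So the base ideal of $|A|$ has log canonical threshold $c\le m$. Let $\Delta$ be $c$ times the average of many general members of $|A|$. The pair $(\mathbb P',\Delta)$ is log canonical. Its log canonical centres are those of the base ideal, so they are $G$-stable and lie in the base locus.

Let $C$ be a minimal centre. The class $A-K_{\mathbb P'}-\Delta=(m+1-c)A$ is ample. By [Fu, Theorems 2.2 and 2.4], $C$ is normal and $H^0(\mathbb P',A)\to H^0(C,A)$ is surjective. Hence $H^0(C,A)=0$.

On the other hand, $C$ is dominated by a $G$-stable subvariety of the projectivized conormal bundle of a $G$-orbit, so $C$ is spherical. Ample line bundles on projective spherical varieties are globally generated [Br]. This is a contradiction. ∎

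### 2.2. Non-free curves

Assume from now on that $X$ is not homogeneous. Call a curve *non-free* if $T_X$ is not nef on it. Every effective curve in $\mathbb P$ is rationally equivalent to a $B^-$-stable effective one [Hi]. By Proposition 2.1, $X$ therefore contains a non-free $B^-$-stable curve.

Let $o$ be a vertex and let $\{o,j\}$ be a face, with orbit closure $Z$. The only generator not vanishing on $Z\cap V$ is $j$. Thus $j$ is linear, and $Z\cap V$ is the cone of extremal vectors in $V_j$. Let $A_j\subset V_j$ be the lowest weight line.

Apply the local structure theorem to $V$ and $f_j$. This gives a module $W$ transversal to $Z$, for the Levi subgroup $L'$ obtained by removing the nodes of $o$ and $j$. Its generators and roots are obtained from those of $V$ by deleting $j$ and the roots meeting its nodes. We call $t$ *transversal* if it is a linear generator of $W$. By Table II, this implies $n(t)\le2$.

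Let $M_t$ be the $L'$-module generated by $f_t$. For $t$ transversal, the differentials of the $M_t$ together trivialize the conormal bundle of $Z$ along $P^u\times(A_j\setminus0)$. Those of $M_t$ are homogeneous of degree $n(t)-1$ on $A_j$. So the normal bundle of $Z$ extends over $P^u\times A_j$ to a quotient bundle of $T_X$, namely
$$\mathcal N=\bigoplus_{t\ \text{transversal}}M_t^*\otimes\mathcal O\big(d(t)H-(n(t)-1)Y\big).\tag{1}$$
The kernel of $T_X\to\mathcal N$ is generically generated by $\operatorname{Lie}G$. A curve meeting the open orbit of $Z$ is therefore free exactly when $\mathcal N$ is nef on it.

Suppose that $j$ is a vertex. Then no nonzero multiple of $o-j$ is a sum of roots, so $Z$ is horospherical. Let $U^-$ be the unipotent radical of $B^-$. Its fixed locus in $Z$ is a line $\ell_j$ through $y_o$ and $y_j$, with coordinate $f_j/f_o$. Applying (1) at both ends gives
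$$\mathcal N|_{\ell_j}=\bigoplus_t M_t^*\otimes\mathcal O\big(d(t)+2-n_o(t)-n_j(t)\big).\tag{2}$$

For a node $\alpha$ of $o$, let $\ell_\alpha\subset Y$ be the orbit of $y_o$ under the corresponding $\mathrm{SL}_2$.

**Proposition 2.2.** *One of the following holds.*

(A) *There are linked vertices $o,e$ and a transversal divisor $t$, with $d(t)=1$, which is quadratic at both vertices.*

(B) *All the lines $\ell_j$ are free, and some $\ell_\alpha$ is non-free.*

*Proof.* If (A) fails, all the $\ell_j$ are free by (2). Let $\ell$ be a non-free $B^-$-stable curve. It passes through some $y_o$. If $\ell\subset Y$, it is one of the $\ell_\alpha$ and we are done.

Otherwise its projection to $V$ is a $(B^-\cap L)$-stable curve through $0$. Unipotent orbits are closed and the $\chi_j$ are independent, so this projection is some $A_j$. Since $B\ell$ is dense in $G\ell$, the set $\{o,j\}$ is a face. If $U^-$ fixed $\ell$ pointwise, then $\ell$ would contain a second $B^-$-fixed point and would be the free line $\ell_j$. So $U^-$ acts on $\ell$ through a node $\alpha$ of $o$, and $\chi_j=-p\alpha$ with $p\ge1$.

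Pairing with $\alpha^\vee$ gives $\varepsilon d(j)=2p$. If $d(j)=1$, then $2\alpha\in\Sigma$ and $\alpha\in\Lambda$, which is impossible. So $j$ is not a vertex. As $\{o,j\}$ is a face, $\chi_j$ is then nonnegative on $\mathcal V$, that is, $\alpha\in\mathbb Q_{\ge0}\Sigma$. Therefore $2\alpha=2o-j$ is a root.

Consider the surface $\Pi=\mathrm{SL}_2\cdot\ell$. It meets $X_o$ in $U_\alpha\times A_j$, where $U_\alpha$ is the root subgroup. The translates of this open set cover $\Pi$, because $y_o$ is its only $B^-$-fixed point. All nodes joined to $\alpha$ belong to $j$, so $\mathrm{SL}_2$ fixes each $M_t$ pointwise. Hence (1) holds on the whole of $\Pi$.

The curve $Y\cap\Pi=\ell_\alpha$ is cut out by $f_j$, so $\mathcal N|_\Pi$ is a direct sum of powers of $\mathcal O(H)$. One of these is negative because $\ell$ is non-free. Thus $\ell_\alpha$ is non-free too. ∎

### 2.3. The case of a line joining two closed orbits

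Assume (A). In the slice at $o$, the generators $e$ and $t$ lie in one block. There is a linear generator $a$ of this block, possibly $e$ itself, such that
$$\gamma_o=e+a-t-d(a)\,o$$
is a sum of roots of the block. In the same way the slice at $e$ gives $\gamma_e=o+b-t-d(b)\,e$. Let $\Gamma_o$ and $\Gamma_e$ be their supports.

By Table II, $\Gamma_o$ contains the nodes of $e$, while every node of $o$ or $t$ is adjacent to it. In types III–VI it is connected. It is the path joining the nodes of $e$ and $a$ if $a\neq e$, and has type $A_3$ or $D_4$ if $a=e$. The analogous statements hold for $\Gamma_e$.

We write $\alpha_o,\alpha_e$ for nodes of $o,e$, and $\Sigma''$ for the set of roots meeting nodes of both.

**(1) Type II does not occur.** Suppose that the block at $o$ has type II. Let $\kappa$ be the node of $e$ in the factor $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_9$. It is adjacent to $\Gamma_e$, which by (R3) does not meet that factor. So $\kappa$ is joined to a node of $o$. Then $o$ is negative in both roots of the block, and the last generator has degree at most $0$. This is impossible.

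**(2) One of the blocks has type I.** Say $\gamma_e=2o-t-e$ is a loop. We first show that the block at $o$ has type I too.

Suppose not. If $\alpha_o$ were joined to an uncoloured node of $\Gamma_o$, then by (R1) a colour of $\Gamma_o$ other than $e$ would be negative in $\gamma_e$. So $\alpha_o$ is joined to a coloured node of $\Gamma_o$, which must be $\alpha_e$. As $\gamma_e[e]=-1$, the node $\alpha_o$ has coefficient one in $\gamma_e$, and hence has a twin. The same argument joins this twin to $\alpha_e$. Then $\gamma_e[e]\le-2$, a contradiction.

Thus $\gamma_o=2e-t-o$ is also a loop. If $t$ were positive in a root, that root would have the form $2t-o-e-x_3$, of negative degree. So $t$ is a sink. No slice at a vertex outside $\{o,e,t\}$ can contain both $\gamma_o$ and $\gamma_e$, by Table II. The function $\mathbf 1_{\{o,e,t\}}$ lies in $\mathcal V$ by (R2), so Lemma 1.1(i) gives $I=\{o,e,t\}$. It remains to find the diagram.

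- *One loop is twice a node.* By parity so is the other, and $t$ is $G$-stable. This is row 7.

- *One loop is a sum of twins.* All nodes joined to these twins are coloured. So the other loop has a coloured node of coefficient one, and is also a sum of twins. The four nodes form $A_2\times A_2$. If $t$ is $G$-stable, we obtain row 8. Otherwise the blocks are $\mathbb C^2\otimes\mathbb C^n$ with $n\geq3$. The node of $t$ is joined to one node of $o$ and one node of $e$, in different copies of $A_2$, and carries a tail of $n-3$ uncoloured nodes. Only $n=3,4$ give Dynkin diagrams. These are rows 11 and 12.

- *Both supports contain uncoloured nodes.* Then $\alpha_o$ is joined to an uncoloured node of coefficient one in $\gamma_o$, and symmetrically for $\alpha_e$. By (R1) the supports share a component of uncoloured nodes. Table I leaves two roots of type $D_3$ sharing $A_1$, or two roots of type $D_5$ sharing $D_4$. If $t$ is $G$-stable, we obtain rows 9 and 10. Otherwise the blocks are $\Lambda^2\mathbb C^5$, and the node of $t$ is joined to the shared node. This is row 13.

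From now on both blocks have type III–VI. In particular $o$ and $e$ each have a single node.

**(3) The divisor $t$ is a colour.** Its node and $\alpha_e$ are both adjacent to the connected set $\Gamma_e$, so they are not joined to each other. Hence the component $\Theta$ of the diagram of $L'$ containing the node of $t$ has at least two nodes.

In type VI, both $\alpha_o$ and $\alpha_e$ would be joined to the middle node of $\Theta=A_3$, which is impossible. So $\Theta$ is a chain of coloured nodes, and each of $\alpha_o,\alpha_e$ is joined to an end of it. It is the same end, because $\alpha_o$ is adjacent to $\Gamma_o$ and $\Gamma_o$ avoids the node of $t$.

Thus $\alpha_o$, $\alpha_e$ and the first two nodes of $\Theta$ form a fully coloured $D_4$. Let $J$ be the set of its four colours. No block has a coloured branch node, so $J$ contains all vertices. Every root in which a member of $J$ is positive is the sum of two joined nodes, and $\mathbf 1_J$ vanishes on it. Hence $\mathbf 1_J\in\mathcal V$, and $I=J$ by Lemma 1.1(i). But each of the two blocks has a $G$-stable generator, a contradiction.

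**(4) The divisor $t$ is $G$-stable.** Omitting multiples of $o$, the block at $o$ has one of two forms.

- **(m)** It has type III, with root $\sigma_o=e+a-t$.
- **(p)** It has type IV with $n=4$, or type VI. The roots through $\alpha_e$ are $e+f-s$ and $\sigma_o=e+s-f-t$.

Define $\sigma_e$ in the same way. An invariant occurs in only one root of a slice. So every vertex other than $t$ is positive in $\sigma_o$ or in $\sigma_e$.

*Suppose that* (p) *holds at $o$.* The node $\alpha_e$ has coefficient two in $\gamma_o$, whereas $\gamma_o[o]=-1$. So $\alpha_o$ is joined to the node of $f$ or of $s$. In particular $\Sigma''=\emptyset$. The interior of the path from $\alpha_o$ to $\alpha_e$ lies in $\Gamma_e$. In type VI, a coloured node of $\Gamma_e$ would then separate $\alpha_o$ from an uncoloured one. This happens in neither (m) nor (p), so the block has type IV.

If (p) also holds at $e$, with colours $f',s'$, the two supports share just one node. So one of $f,f'$ differs from both $s$ and $s'$. It is negative only in $\sigma_o$ or $\sigma_e$, hence is a vertex by Lemma 1.1(iii). It is positive in neither root, a contradiction.

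So (m) holds at $e$. Then $b\in\{f,s\}$ and $\sigma_e=o+b-t-e$, which gives $d(b)=1$. If $b=s$, the root $e+f-s$ does not involve $o$, and $d(s)\ge2$. Thus $b=f$, and we obtain the configuration
$$A_4:\qquad \alpha_1+\alpha_2,\quad \alpha_2+\alpha_3,\quad \alpha_3+\alpha_4,\tag{3}$$
with $t$ negative in the two outer roots.

*Suppose that* (m) *holds at both vertices and that $\alpha_o,\alpha_e$ are joined.* If $\Sigma''=\emptyset$, then $a$ is negative in no root and is a vertex. In its slice, the coloured node $\alpha_e$ is adjacent to the edge $\sigma_e$ but is not connected to it by a root. Table II excludes this. So $\alpha_o+\alpha_e\in\Sigma$. By (R1), both $\Gamma_o$ and $\Gamma_e$ have two nodes, and both $a$ and $b$ are negative in $\alpha_o+\alpha_e$. Counting degrees shows that this root is an edge, and we obtain (3) again.

*Suppose that* (m) *holds at both vertices and that $\alpha_o,\alpha_e$ are not joined.* The interior of the path between them lies in $\Gamma_o\cap\Gamma_e$. If it contains a coloured node, this is a common end of $\Gamma_o$ and $\Gamma_e$. We obtain
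$$A_3:\qquad \alpha_1+\alpha_2,\quad \alpha_2+\alpha_3,\tag{4}$$
with $t$ negative in both roots.

Otherwise (R1) shows that the two supports have the same uncoloured nodes and that $a=b$. They form a diagram $D_n$, $n\geq4$, with $\alpha_o,\alpha_e$ as spin nodes. If $\Sigma''=\emptyset$, then $a$ is a vertex, and its slice has a simple factor with two coloured nodes and no root. This is impossible. So an edge connects $\alpha_o$ and $\alpha_e$, and (R1) forces $n=4$. Applying Lemma 1.1(i) to $\mathbf 1_{\{o,e\}}+2\cdot\mathbf 1_{\{a,t\}}$ gives $I=\{o,e,a,t\}$. This is row 14.

In (3) and (4), apply Lemma 1.1(i) to the indicator function of $t$ and the displayed colours. It shows that there are no other divisors. We identify these two varieties in Section 2.5.

### 2.4. The case of a curve in a closed orbit

Assume (B), and put $\ell=\ell_\alpha\subset Y$. Let $\varepsilon$ be the integer attached to $\alpha$ in Section 1. The *slope* of a weight $u$ is $\langle\alpha^\vee,u\rangle$. It is the degree of the corresponding equivariant line bundle on $\ell$. The slopes on $V_j$ range from $\varepsilon d(j)$ down to $\varepsilon d(j)-w_j$. The *width* $w_j$ is read from the way $\alpha$ is attached to the factors acting on $V_j$.

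The curve $\ell$ is stable under a minimal parabolic subgroup containing $B^-$. Choose an equivariant quotient $Q=\mathcal O(-c)\otimes M$ of $T_X|_\ell$, where $c>0$ and $M$ is a simple module. It is a quotient of the normal bundle of $Y$, since $T_Y$ is globally generated.

The group $U^-\cap L$ acts trivially on the fibre of $Q$ at $y_o$. So the weights of this fibre are highest weights of summands of $V$. Let $\mu$ be the lowest of them, and let $V_k$ be its summand. The slope of $\mu$ is $1-c-\dim M<0$. Thus
$$w_k>\varepsilon\, d(k).\tag{5}$$

**Lemma 2.1.** *If a vertex $j$ is linked to $o$, then $j=k$ and $V_k$ is the standard module of a special linear or symplectic group.*

*Proof.* The $\mathrm{SL}_2$-translates of $\ell_j$ form a ruled surface $p:F\to\mathbb P^1$ mapping to $X$. It has a section $F_o$ mapping isomorphically to $\ell$, and a section $F_j$ contracted to $y_j$. The conormal bundle of $F_j$ is $\mathcal O(\varepsilon)$.

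Translating (2) gives a quotient $\mathcal N$ of $T_X|_F$, which is nef on the fibres. Hence $p_*\mathcal N$ surjects onto both $\mathcal N|_{F_o}$ and $\mathcal N|_{F_j}$. Filter $p_*\mathcal N$ by the order of vanishing along $F_j$. The piece of order zero is $\mathcal N|_{F_j}$, a quotient of $V'\otimes\mathcal O$, where $V'$ is the slice at $j$. The piece of order $i\geq1$ is an equivariant subbundle of $\mathcal N|_{F_j}\otimes\mathcal O(i\varepsilon)$.

By Table II, all slopes on $V'$ are at least $-\varepsilon$. The only exception is $G_2$ acting on $\mathbb C^7$, and there $w_k=0$, contrary to (5). So all the pieces are nef, and $\mathcal N|_{F_o}$ is nef.

The kernel of $T_X|_\ell\to\mathcal N$ therefore has nonzero image in $Q$. This image is an equivariant subbundle, so its fibre contains the weight $\mu$. The fibre of the kernel is the sum of $T_{y_o}Y$ and the tangent space along $A_j$ to the extremal cone of $V_j$. Thus $j=k$, and the highest and lowest weights of $V_k$ differ by a root of the group $L$. In Table II this happens only for the standard modules. ∎

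Consider the functions $\varphi$ vanishing at $o$ and on the roots of $V$. They are freely determined by their values on the linear generators. If such a function also vanishes on $\Sigma'$ and on the vertices linked to $o$, then Lemma 1.1(ii), applied to $\pm\varphi$, gives $\varphi=0$. Therefore
$$\#\{\text{linear generators}\}\le|\Sigma'|+\#\{\text{vertices linked to }o\}\le|\Sigma'|+1.\tag{6}$$

We now distinguish three cases, according to the block containing $k$.

#### 2.4.1. The reducible case

In type VI we have $w_k\le2$. The quadratic invariant of $V_k$ has degree $2d(k)-w_k/\varepsilon>0$, and this contradicts (5).

In types III–V, the node $\alpha$ is joined to a node $\beta$ of $\mathrm{SL}_n$. By (5) we have $\varepsilon=d(k)=1$, and there are two possibilities. Either $\beta$ is an end node and $\alpha$ is shorter than $\beta$, or $\beta$ is an interior node and $V_k=\Lambda^2\mathbb C^n$. In both cases $\beta$ is coloured.

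The node $\alpha$ has no twin. In the first case a twin would require a second double bond. In the second it would be a fourth node joined to $\beta$.

The only possible root in $\Sigma'$ containing $\beta$ is $\alpha+\beta$. Any other root in $\Sigma'$ is supported on a chain of type $A$ ending at $\alpha$. It is therefore an edge whose other end lies in another block, and there is at most one such edge. Now (6) forces $\alpha+\beta\in\Sigma$, and forces $k$ to be linked to $o$. By Lemma 2.1 we are in the first case.

Let $\beta'$ be the node of $\mathrm{SL}_n$ next to $\beta$. It is coloured by (R1), so $\beta'+\beta$ is a root, with coefficient $-2$ at $o$. No root in Table II has a coefficient $-2$. So the vertex $k$ is the colour of $\beta$ or of $\beta'$. The other of these two colours, say $s$, satisfies $d(s)\ge2$.

The arrow $\alpha+\beta$ shows that the colour of $\beta$ has degree at least that of the colour of $\beta'$. Thus $s$ belongs to $\beta$ and $k$ to $\beta'$, so $n=3$. The component containing $\alpha$ is $B_3$ or $F_4$. In $F_4$, the slice at $k$ would have a factor $C_3$ with coloured long node, contrary to Table II. In $B_3$, the divisor $s$ is negative in no root, so it is a vertex of degree at least two. Hence the reducible case does not occur.

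#### 2.4.2. The case of an irreducible block with roots

Here the block has type I with $m\ge2$, or type II. By Lemma 2.1 no vertex is linked to $o$. By Lemma 1.1(ii), $o$ is the only vertex, and
$$\gamma=d(k)\,o-k\in\mathbb Q_{\ge0}\Sigma.$$

**(1) The last generator of the block is a sink.** Suppose not. Then it is a colour $x_m$, with node $\delta$, and it is positive in a root $\sigma$ supported on a path from $\delta$ to a node $\alpha'$ of $o$. We claim that $\Sigma'=\{\sigma\}$.

For $\Lambda^2\mathbb C^{2m+1}$ and $\mathrm{Spin}_{10}$, the path contains the uncoloured nodes next to $\delta$. The diagram then has a branch node, so $\sigma$ is an edge and $\alpha'=\alpha$. Any root through $\alpha$ contains the same uncoloured nodes. By (R2) it is an edge ending at $\delta$, so it equals $\sigma$.

For $\mathbb C^m\otimes\mathbb C^n$, one node of $x_{m-1}$ is joined to $\delta$, so its twin is joined to $\alpha'$. If $\sigma$ is an arrow, these four nodes form $F_4$, which leaves no room for a twin of $\alpha'$. So $\alpha'=\alpha$ in every case. The twin joined to $\alpha$ is not the auxiliary node of an arrow: it pairs to $-1$ with $\alpha$, and $\alpha$ has no uncoloured tail of type $C$. Hence every root through $\alpha$ is adjacent to both twins. It then contains $\delta$ and equals $\sigma$.

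This proves the claim. The part of $\sigma$ in the block is $x_m-x_{m-1}$. So the function equal to $n$ on the block and to zero elsewhere is nonnegative on $\Sigma$. Its value on $\gamma$ is $-1$, a contradiction.

By (R2), (R3) and step (1), no generator of the block is positive in a root of $\Sigma'$. Descending from the last generator, we see that the roots occurring in $\gamma$ involve no generator of the block other than $k$. In one of these roots, which we now call $\sigma$, the divisor $o$ is positive.

Consider the coloured nodes of the block reached from $\alpha$ directly or through uncoloured nodes. By (R1), each of them is a node of $k$ or the auxiliary node of $\sigma$.

**(2) One of them, $\nu$, is not a node of $k$.** Then $\sigma$ is an arrow of type $B$ or $C$. By (R3) the block has type I. Since the diagram has a multiple bond, the factor containing $\nu$ has type $A$, and $\nu$ is an end node joined to $\alpha$.

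The next node of that factor pairs to $-1$ with $\sigma$. So it belongs to $k$, and its double is not a root. The block is therefore a tensor product, and the twin of this node is also adjacent to the support of $\sigma$. This is possible only in $F_4$, with
$$\alpha_2+\alpha_3=o-k,\qquad \alpha_1+\alpha_4=2k-o-x_2 .$$
Lemma 1.1(i), applied to $\mathbf 1_{\{o,k,x_2\}}$, gives row 4.

**(3) All of them are nodes of $k$.** Then $\alpha$ is attached at nodes of $k$, or at the first node of $\Lambda^2\mathbb C^n$, or to a module with a quadratic invariant. Let $t=x_2$ in type I and $t=q$ in type II. In each of these cases
$$\varepsilon\,d(t)=2\varepsilon\,d(k)-w_k .$$
Together with (5), this gives $d(k)\ge2$ and $w_k>2\varepsilon$. The configurations with $w_k\ge3$ are the following.

- The block is $S^2\mathbb C^m$, and $\alpha$ is short and attached by a multiple bond. The width is $4$ or $6$.
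- The node $\alpha$ is joined to both nodes of $k$, in a diagram with a double bond.
- The block is the spin module of $\mathrm{Spin}_7$, inside $F_4$.
- The node $\alpha$ and one of the twin nodes of $k$ form $G_2$, with $\alpha$ short.

If $\varepsilon=2$, only $S^2\mathbb C^2$ in $G_2$ remains, and $\sigma=2\alpha=2o-k$.

Let $\varepsilon=1$. In the first configuration $d(k)\ge3$, so $\sigma$ is an edge. It pairs to $-1$ with a node whose double is a root, which is impossible. In the other configurations $\alpha$ is short and is joined only to nodes of $k$. So $\sigma=\alpha+\alpha'$ is a sum of twins. The node $\alpha'$ must pair with the first root of the block as $\alpha$ does, and this value is at most $-2$. That is possible only in the last configuration, with $\alpha'$ in a second copy of $G_2$.

In both surviving cases $d(k)=2$ and $d(t)=1$. Lemma 1.1(i), applied to $d\cdot\mathbf 1_{\{o,k,t\}}$, gives rows 5 and 6.

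#### 2.4.3. The case of a standard block

Let $\kappa$ be the node of $k$. By (5), there are two possibilities. Either the factor is $\mathrm{SL}_n$ and $\alpha$ is short, attached at an end by a multiple bond, or the factor is $\mathrm{Sp}_{2n}$, $n\geq2$, and $\alpha$ is joined to $\kappa$. Outside $G_2$ we have $w_k=2$ and $\varepsilon=d(k)=1$.

**(1) The divisor $k$ is a sink.** Suppose not. By Table I and (R1), $k$ is then positive in an arrow $\sigma$ whose auxiliary node is $\alpha$.

In $G_2$ we have $\langle\alpha^\vee,\sigma\rangle=-1$. So $\alpha$ has no twin, and $2\alpha\notin\Sigma$. Then $k$ is negative in no root, so $d(k)=1$ and $\sigma=k-o$. This contradicts $n\in\mathcal V$.

Outside $G_2$ we have $\sigma=k-u$ with $d(u)=1$. The slope of $\mu$ is $-1$, so $\dim M=1$. Hence $V_k^*$ defines a $G$-stable subbundle of the conormal bundle of $Y$. Give it weight $3$, and give the other summands weight $2$. The resulting weighted order of vanishing along $Y$ is a $G$-invariant valuation. Evaluating it on $\sigma$ gives $3\le2n(u)$, so $u$ is not linear.

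In the block of $u$, some sum of roots $\eta$ has the form
$$\eta=(\text{a sum of }n(u)\text{ linear generators})-u-h\,o .$$
Here $h\ge1$ because $d(u)=1$. So $\alpha$ is joined to a node in the support of $\eta$. This node is adjacent to the support of $\sigma$, so its colour is $u$. It is an end node of a factor of type $A$. But Table II shows that an end node of colour $u$ never lies in the support of $\eta$. This is a contradiction.

**(2) Reduction to rank one.** By (R1), $k$ is negative in every root in which $o$ is positive. Hence $\mathbf 1_o+N\mathbf 1_k\in\mathcal V$ for $N\gg0$. Lemmas 2.1 and 1.1(ii) give $I=\{o,k\}$.

If $\Sigma=\emptyset$, then $X$ is horospherical and Pasquier's theorem applies. Otherwise $\Sigma=\{\sigma\}$, where $\sigma$ is a multiple of $d(k)o-k$.

Suppose that $\kappa$ is not joined to $\alpha$. The support of $\sigma$ then contains the uncoloured long nodes between them. Table I leaves the loop of type $B_3$ inside $B_4$ and the arrow of type $C_3$ inside $F_4$. The former has $d(k)=2$, contrary to (5). The latter is row 1.

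Suppose that $\kappa$ is joined to $\alpha$. Then $\sigma=2\alpha$ or $\sigma=\alpha+\alpha'$. In the first case (5) gives $2\alpha=2o-2k$, so $\alpha\in\Lambda$, which is impossible. In the second case $\kappa$ is the only node joined to $\alpha$ or $\alpha'$. If it is not joined to $\alpha'$, then $d(k)=2$ and (5) gives row 2. If it is joined to both, the diagram is $B_3$ and we obtain row 3.

### 2.5. The two remaining configurations

Apart from the horospherical varieties and Table 1, we have found only the configurations (3) and (4). They give no new varieties.

The horospherical variety $(B_3,\omega_1,\omega_3)$ is spherical under $\mathrm{Spin}_6\times\mathbb C^*$, because $\mathrm{Spin}_6$ acts spherically on the flag varieties of $\mathrm{Spin}_7$. Row 9 is spherical under $\mathrm{SL}_5$, because $\mathrm{SL}_6/\mathrm{Sp}_6=\mathrm{SL}_5/\mathrm{Sp}_4$.

For these subgroups, $H^0(X,H)$ contains every fundamental module and a trivial one. All nodes are therefore coloured, and the ranks are $9-6=3$ and $14-10=4$. So these modules account for all the $B$-stable prime divisors, and (H) holds. Both varieties are non-homogeneous. By the preceding subsections they realize (4) and (3) respectively. This proves that the list of Theorem 1.1 is complete.

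## 3. Construction of the varieties

Rows 1, 2 and 5–10 are known to exist and to be non-homogeneous [Pas, Ru1, Ru2]. For the others we use two results.

- Every datum satisfying Luna's axioms comes from a spherical homogeneous space [Lu, CF, BP]. Under (H), the axioms amount to the compatibility conditions recalled in Section 1 and Table I. When a node $\alpha$ is a spherical root, it has two colours, whose coefficients add up to $\alpha^\vee$. Such a colour has coefficient one in the simple spherical roots that move it, and is nonpositive in all other roots.
- The embedding is smooth if every vertex has degree one and if deleting it, together with the roots meeting its nodes, leaves the generators and roots of a multiplicity free module [Ga].

In each row, take for $\Lambda$ the lattice of divisors of degree zero. The axioms are checked directly from the Cartan matrix. For each face $J$, take the cone spanned by the valuations of the divisors outside $J$. These cones form the coloured fan of a projective embedding with class group $\mathbb Z$.

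A divisor is not a vertex if it is the only negative term of some sum of roots. This excludes the last divisor in each row, using the sum of all the roots. It also excludes the second divisor in row 4. The vertices and slices are then as follows.

| row | vertices | slice |
|---|---|---|
| 3 | the first divisor | $\mathbb C^2$ |
| 4 | the first divisor | $\mathbb C^2\otimes\mathbb C^3$ |
| 11 | the first two | $\mathbb C^2\otimes\mathbb C^3$ |
| 12 | the first two | $\mathbb C^2\otimes\mathbb C^4$ |
| 13 | the first two | $\Lambda^2\mathbb C^5$ |
| 14 | the first three | $\mathbb C^4\oplus(\mathbb C^4)^*$ |

All six varieties are therefore smooth. The dimension is $\dim Y+\dim V$, and the index is found by adding the tangent weights at $y_o$.

In rows 3 and 4, the normal bundle of $Y$ is irreducible. It has a weight of slope $-1$, for $\alpha_3$ and $\alpha_2$ respectively, so $\ell_\alpha$ is non-free. In rows 11–14, any two vertices are linked. The last divisor is transversal, has degree one and is quadratic at both, so (2) gives a non-free line. None of these varieties is homogeneous. This completes the proof of Theorem 1.1. ∎

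**Remark.** Row 3 has an elementary model. The parabolic subgroup $P_2\subset G=\mathrm{Spin}_7$ maps onto $\mathrm{SO}_4$, which acts on a quadric $Q^3\subset\mathbb P(\mathbb C^4\oplus\mathbb C)$. The tenfold $G\times^{P_2}Q^3$ has two orbits. The closed one is the divisor $G/B$, whose normal bundle has weight $\frac12(\alpha_1+\alpha_3)$. This bundle has degree $-1$ on the fibres of $G/B\to G/P_{1,3}$, and contracting these fibres gives row 3.

Since this variety is not homogeneous, both it and its blow-up have two orbits under the connected automorphism group. It satisfies the hypotheses of [Pas, Theorem 0.2], as stated in the arXiv version, but is not in the list given there. We have not used that theorem.

*Proof of Theorem 1.2.* In both examples all divisors have degree one. Formula (2) applies, since its proof did not use (H).

For $\mathrm{Spin}_8$, take divisors $a,b,c,t$ of weights $\omega_3+\omega_4$, $\omega_1+\omega_4$, $\omega_1+\omega_3$, $\omega_2$, and the roots
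$$\alpha_1=b+c-a-t,\qquad \alpha_3=a+c-b-t,\qquad \alpha_4=a+b-c-t .$$
Luna's axioms hold. The vertices are $a,b,c$, and they are pairwise linked. Each slice is $\mathbb C^3\oplus\mathbb C^3$, with quadratic generator $t$. So the variety is smooth of dimension $15$, and it has a non-free line by (2).

For $\mathrm{Spin}_7\times\mathbb C^*$, take divisors $a,o,s,t,e$ of weights $\omega_1,\omega_2,\omega_2,\omega_3,\omega_1+\omega_3$ and central weights $-1,-1,1,0,0$. Take the roots
$$\alpha_1=a+e-t-o,\qquad \alpha_2=o+s-t-e,\qquad \alpha_3=e+t-a-s .$$
Luna's axioms hold again. Since $\alpha_2+\alpha_3=o-a$ and $\alpha_1+\alpha_2+\alpha_3=e-t$, the divisors $a$ and $t$ are not vertices. The other three are. The slices at $o$ and $s$ are $\mathbb C^2\oplus(\mathbb C^2\otimes\mathbb C^2)$, and the slice at $e$ is $\mathbb C^2\oplus\mathbb C^2\oplus\mathbb C$. So the variety is smooth of dimension $13$. The function $\mathbf 1_{\{a,s,t\}}\in\mathcal V$ shows that $o$ and $e$ are linked. The divisor $t$ is transversal and quadratic at both, so (2) gives a non-free line.

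Adding tangent weights gives index $5$ in both cases. The varieties of index $5$ in Theorem 1.1 have dimension $8$ or $9$. ∎

## 4. Appendix

**Table I:** Spherical roots other than simple roots (see [Ga]).

| kind | support | root | nodes of the positive colours | auxiliary node |
|---|---|---|---|---|
| loop | $A_1$ | $2\alpha$ | $\alpha$ | |
| loop | $A_1\times A_1$ | $\alpha+\alpha'$ | $\alpha,\alpha'$ | |
| loop | $D_n,\ n\ge3$ | $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ | $\alpha_1$ | |
| loop | $B_n,\ n\ge2$ | $2\alpha_1+\dots+2\alpha_n$ | $\alpha_1$ | |
| loop | $B_3$ | $\alpha_1+2\alpha_2+3\alpha_3$ | $\alpha_3$ | |
| loop | $G_2$ | $4\alpha_1+2\alpha_2$ | $\alpha_1$ | |
| edge | $A_n,\ n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1,\alpha_n$ | |
| arrow | $B_n,\ n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1$ | $\alpha_n$ |
| arrow | $C_n,\ n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ | $\alpha_2$ | $\alpha_1$, or none |
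| arrow | $F_4$ | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ | $\alpha_4$ | |
| arrow | $G_2$ | $\alpha_1+\alpha_2$ | $\alpha_2$ | $\alpha_1$ |

An *auxiliary node* is a coloured node of the support whose colour is not positive. Its colour has coefficient $0$, except in $G_2$, where the coefficient is $-1$. All other nodes of the support are uncoloured.

**Table II:** Indecomposable multiplicity free modules without simple spherical roots (see [Kn, §5]).

| type | module | weights of the generators |
|---|---|---|
| I, $m=1$ | $\mathbb C$; standard $\mathrm{SL}_n$; standard $\mathrm{Sp}_{2n}$ | $0$; $\ \omega_1$; $\ \omega_1$ |
| I | $\mathbb C^m\otimes\mathbb C^n$, $2\le m\le n$ | $x_i:\ \omega_i+\omega_i'$ |
| I | $S^2\mathbb C^m$ | $x_i:\ 2\omega_i$ |
| I | $\Lambda^2\mathbb C^n$, $n\geq4$, $m=\lfloor n/2\rfloor$ | $x_i:\ \omega_{2i}$ |
| I, $m=2$ | $\mathrm{SO}_n$ ($n\ge5$) or $G_2$; $\ \mathrm{Spin}_7$; $\ \mathrm{Spin}_{10}$ | $\omega_1,0$; $\ \ \omega_3,0$; $\ \ \omega_5,\omega_1$ |
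| I, $m=3$ | $E_6$ | $\omega_1,\omega_6,0$ |
| II | $\mathrm{Sp}_{2n}\otimes\mathrm{SL}_2$, $n\geq 2$; $\ \mathrm{Spin}_9$ | $\omega_1+\omega',\omega_2,0$; $\ \ \omega_4,\omega_1,0$ |
| III | $\mathbb C^n\oplus(\mathbb C^n)^*$, $n\ge3$ | $\omega_1,\omega_{n-1},0$ |
| IV | $\Lambda^2\mathbb C^n\oplus\mathbb C^n$, $n\ge4$ | $z_i:\ \omega_i$, $\ 1\le i\le n$ |
| V | $\Lambda^2\mathbb C^n\oplus(\mathbb C^n)^*$, $n\ge6$ even | $z_i:\ \omega_i$, $\ 1\le i\le n$ |
| VI | $\mathrm{Spin}_8$ on $\mathbb C^8_+\oplus\mathbb C^8_-$ | $\omega_3,\omega_4,\omega_1,0,0$ |

Here $\omega_n=0$ for $\mathrm{SL}_n$, and generators of weight $0$ are called *invariants*. The roots are listed below, with multiples of the vertex omitted. The notation $e\mapsto\cdots$ gives the transversal generators in the block of the linear generator $e$.

- **I.** The generators are $x_1,\dots,x_m$, with $n(x_i)=i$. The roots are the loops $2x_i-x_{i-1}-x_{i+1}$ for $1\le i<m$, where $x_0=0$. For $m\geq2$ we have $x_1\mapsto x_2$.
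- **II.** The generators are $x,y,q$, with $n=1,2,2$. The roots are the loop $2x-y$ and the arrow $y-q$. We have $x\mapsto y,q$.
- **III.** The generators are $z_1,z_2,z_3$, with $n=1,1,2$. The root is the edge $z_1+z_2-z_3$. We have $z_1\mapsto z_2,z_3$, and symmetrically for $z_2$.
- **IV.** Here $n(z_i)=\lceil i/2\rceil$. The roots are all the $\alpha_i+\alpha_{i+1}$, and $z_n$ occurs in the last one. We have $z_1\mapsto z_2,z_3$ and $z_2\mapsto z_1,z_3,z_4$.
- **V.** The linear generators are $z_2,z_{n-1}$, and the quadratic ones are $z_1,z_4$. The roots are all the $\alpha_i+\alpha_{i+1}$, and $z_n$ occurs in the last but one. We have $z_2\mapsto z_1,z_4,z_{n-1}$ and $z_{n-1}\mapsto z_1,z_2$.
- **VI.** The generators are $z_1,z_2,z_3,q_1,q_2$, with $n=1,1,2,2,2$. The roots are the edges $z_1+z_2-z_3$, $\ z_1+z_3-z_2-q_1$ and $z_2+z_3-z_1-q_2$. We have $z_1\mapsto z_2,z_3,q_1$, and symmetrically for $z_2$.

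## References

[BG] Biliotti, L., Gori, A.: *Coisotropic and polar actions on complex Grassmannians*, Trans. Amer. Math. Soc. **357**, 1731–1751 (2005).

[BP] Bravi, P., Pezzini, G.: *Primitive wonderful varieties*, Math. Z. **282** (2016).

[BR] Benson, C., Ratcliff, G.: *A classification of multiplicity free actions*, J. Algebra **181**, 152–186 (1996).

[Br] Brion, M.: *Groupe de Picard et nombres caractéristiques des variétés sphériques*, Duke Math. J. **58**, 397–424 (1989).

[CF] Cupit-Foutou, S.: *Wonderful varieties: a geometrical realization*, arXiv:0907.2852.

[Fu] Fujino, O.: *Fundamental theorems for the log minimal model program*, Publ. Res. Inst. Math. Sci. **47** (2011).

[Ga] Gagliardi, G.: *A combinatorial smoothness criterion for spherical varieties*, Manuscripta Math. **146** (2015); arXiv:1307.7702.

[Hi] Hirschowitz, A.: *Le groupe de Chow équivariant*, C. R. Acad. Sci. Paris **298** (1984).

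[HW] Huckleberry, A. T., Wurzbacher, T.: *Multiplicity-free complex manifolds*, Math. Ann. **286**, 261–280 (1990).

[Ka] Kac, V. G.: *Some remarks on nilpotent orbits*, J. Algebra **64**, 190–213 (1980).

[Kn] Knop, F.: *Some remarks on multiplicity free spaces*, in Representation Theories and Algebraic Geometry, Kluwer, 1998.

[Le] Leahy, A. S.: *A classification of multiplicity free representations*, J. Lie Theory **8** (1998).

[Li] Li, Q.: *Smooth projective horospherical varieties with nef tangent bundles*, arXiv:1512.04686.

[Lo] Losev, I.: *Uniqueness property for spherical homogeneous spaces*, Duke Math. J. **147** (2009).

[Lu] Luna, D.: *Variétés sphériques de type A*, Publ. Math. Inst. Hautes Études Sci. **94** (2001).

[Pan] Panyushev, D. I.: *On the conormal bundle of a G-stable subvariety*, Manuscripta Math. **99** (1999).

[Pas] Pasquier, B.: *On some smooth projective two-orbit varieties with Picard number 1*, Math. Ann. **344** (2009); arXiv:0801.3534.

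[Ru1] Ruzzi, A.: *Smooth projective symmetric varieties with Picard number one*, Internat. J. Math. **22** (2011); arXiv:math/0702340.

[Ru2] Ruzzi, A.: *Geometrical description of smooth projective symmetric varieties with Picard number one*, Transform. Groups **15** (2010); arXiv:0812.2096.

[Ti] Timashev, D. A.: *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.
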